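\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\zz}{\mathbb{Z}}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\aA}{{\cal A}}
\newcommand{\dD}{{\cal D}}
\newcommand{\tT}{{\cal T}}
\newcommand{\fF}{{\cal F}}
\newcommand{\lc}{\longrightarrow}
\newcommand{\uc}{\dashrightarrow}
\newcommand{\Hom}{\mathop{\rm Hom}\nolimits}

\newtheorem{LEM}{Lemma}
\newtheorem{THM}[LEM]{Theorem}
\newtheorem{PROP}[LEM]{Proposition}
\newtheorem{COR}[LEM]{Corollary}
\theoremstyle{definition}
\newtheorem{EXM}[LEM]{Example}
\newtheorem*{DEF}{Definition}

\begin{document}

\title{Consistent triples of $t$-structures\\ and distributive lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

A triangulated category often carries several families of $t$-structures at once: the shifts of a standard one, their images under a duality, the terms of a semiorthogonal filtration. Can all of them be combined by intersections and unions, and by what rules does one compute with the result?

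For two families an answer was given by Bondal \cite{Bo}. An ordered pair $(a,b)$ of $t$-structures is {\em lower consistent} if $\tau^a_{\le0}$ preserves $\dD_b^{\le0}$, {\em upper consistent} if $\tau^b_{\ge1}$ preserves $\dD_a^{\ge1}$, and {\em consistent} if both hold. His main theorem \cite[Theorem 19]{Bo} says that two chains $\{a_i\}$, $\{b_j\}$ generate a distributive lattice when all pairs $(a_i,b_j)$ are consistent. It is valid in any {\em set with consistencies}, that is, a poset with two relations that have the formal properties of lower and upper consistency.

We extend this theorem from two chains of $t$-structures to any number of chains. A new hypothesis is unavoidable. Three $t$-structures which are pairwise consistent in both orders can generate a non-distributive lattice, and for a pairwise consistent triple $(a,b,c)$ the intersection of $a$ with the union of $b$ and $c$ need not exist. We call a pairwise consistent triple {\em consistent} if
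$$
\tau^a_{\le0}X\to X\to\tau^c_{\ge1}X\quad\mbox{is zero whenever}\quad
\tau^b_{\le0}X\in\dD_a^{\ge1},\ \ \tau^b_{\ge1}X\in\dD_c^{\le0}.
$$
Our first result, theorem \ref{main}, shows that nothing further is needed for four or more $t$-structures. {\em A totally ordered family of $t$-structures in which all pairs and triples are consistent generates a distributive lattice.} Every element of this lattice is constructed by finitely many truncations, so the category need not have limits. Moreover, any cut of the family gives two sublattices that are consistent with each other, and this fuller conclusion is equivalent to the hypothesis. For two chains the condition on triples holds automatically.

Our second result, theorem \ref{patterns}, determines how far one can go with hypotheses on pairs alone. We allow the order in which a pair is consistent to depend on the pair, and to be different for lower and upper consistency. {\em Such hypotheses force distributivity, for a family and for each of its subfamilies taken by itself, if and only if they satisfy four explicit conditions, each involving at most four elements.} Sufficiency holds in every set with consistencies and contains Bondal's theorem in its abstract form. Necessity is shown by actual $t$-structures.

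The last section checks consistency of triples for perverse coherent $t$-structures. It then combines the standard and dual $t$-structures on graded modules with arbitrary truncations by degree.

The model for Bondal's theorem is Birkhoff's theorem on two chains in a modular lattice \cite{Bir}, and subsection \ref{two} refines their argument. J\'onsson \cite{J} proved that $n$ chains in a modular lattice generate a distributive lattice if every choice of one element from each chain does. We shall see that the literal analogue for pairwise consistent chains of $t$-structures is false. Conditions related to consistency of pairs appear in \cite{KV,FMT}. Other approaches to the existence of intersections and unions, in particular classes of categories, are in \cite{BPP,GZ}. For triangulated subcategories, the link between commuting localizations and distributivity is due to Krause \cite{Kr}, and filtrations indexed by a distributive lattice were studied by Bodzenta and Bondal \cite{BB}. In that setting the truncation functors are exact and our condition on triples is automatic.

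%-----------------------------------------------------------------
\section{Consistent sequences of $t$-structures}

\subsection{Notation and the rules of consistency}\label{rules}

Let $\dD$ be a triangulated category. For a $t$-structure $a$ on $\dD$ (see \cite{BBD}) we abbreviate
$$
U_a=\dD_a^{\le0},\qquad V_a=\dD_a^{\ge1},\qquad \Gamma_a=\tau^a_{\le0},\qquad L_a=\tau^a_{\ge1}.
$$
We write $a\le b$ if $U_a\subset U_b$. The least and greatest $t$-structures are $\bf0$ and $\bf1$. We call $a$ {\em $T$-invariant} if $U_a[1]=U_a$. For two classes of objects, ${\cal X}*{\cal Y}$ consists of the middle terms of exact triangles $X\to Z\to Y$ with $X\in\cal X$, $Y\in\cal Y$. This operation is associative.

\begin{LEM}\label{tri}
Let $X\in X'*X''$. If $X''\in V_a$, then $\Gamma_aX\simeq\Gamma_aX'$. If $X'\in U_a$, then $L_aX\simeq L_aX''$ and $\Gamma_aX\in X'*\Gamma_aX''$.
\end{LEM}
\begin{proof}
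The truncation triangle of $X$ is given by $X\in\Gamma_aX'*(L_aX'*X'')$ in the first case, and by $X\in(X'*\Gamma_aX'')*L_aX''$ in the second.
\end{proof}

Infimum and supremum are written $xy$ and $x+y$ and are called product and sum. A subset of a poset {\em generates a distributive lattice} if all iterated binary products and sums of its elements exist in the poset and form a distributive lattice.

The poset of $t$-structures embeds in the lattice $\Lambda$ of all pairs $x=(U_x,V_x)$ of strictly full subcategories with $U_x={}^\bot V_x$, $V_x=U_x^\bot$ and $U_x[1]\subset U_x$. The operations in $\Lambda$ are given by
$$
U_{xy}=U_x\cap U_y,\qquad V_{x+y}=V_x\cap V_y.
$$
Both $U_x$ and $V_x$ are closed under extensions and direct summands. In this section products and sums are computed in $\Lambda$. When the result is a $t$-structure, it is also the product or sum in the poset of $t$-structures, and the operation is called {\em naive}.

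As in \cite{Bo}, a full arrow $a\lc b$ means that $\Gamma_aU_b\subset U_b$, and a dashed arrow $a\uc b$ means that $L_bV_a\subset V_a$. Rotating the truncation triangle, we see that $a\lc b$ also gives $L_aU_b\subset U_b$, and $a\uc b$ also gives $\Gamma_bV_a\subset V_a$. Passing to $\dD^{op}$ reverses the partial order, interchanges the two kinds of arrows and reverses their direction. We refer to this as duality.

We use the following results of Bondal \cite[Propositions 4--8, Theorems 11--13]{Bo}. If $a\lc b$, then $ab$ is a $t$-structure and $\Gamma_{ab}=\Gamma_a\Gamma_b$. If $a\uc b$, then $a+b$ is a $t$-structure and $L_{a+b}=L_bL_a$. In the respective cases,
\begin{equation}\label{member}
X\in V_{ab}\iff\Gamma_bX\in V_a,\qquad\quad X\in U_{a+b}\iff L_aX\in U_b.
\end{equation}
The arrows obey these rules.
\begin{itemize}
\item[SC1.] Comparable elements are consistent in both orders.
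\item[SC2.] If $x\lc y$, $x\lc z$, $y\lc z$, then $xy\lc z$ and $x\lc yz$.
\item[SC2$'$.] If $x\uc y$, $x\uc z$, $y\uc z$, then $x+y\uc z$ and $x\uc y+z$.
\item[SC3.] If $x\uc y$, $x\uc z$, $y\lc z$, then $x\uc yz$.
\item[SC3$'$.] If $x\lc z$, $y\lc z$, $x\uc y$, then $x+y\lc z$.
\end{itemize}
In the last three rules $x\le z$ is assumed, and the conclusion includes the modular law $(x+y)z=x+yz$.
\begin{itemize}
\item[SC4.] If $x\uc y$ and $y\lc z$, then $x\uc yz$ and $x+y\lc z$.
\item[SC5.] If $x\uc y$ and $z\lc y$, then $x\uc yz$ and $z\lc x+y$.
\item[SC5$'$.] If $y\uc x$ and $y\lc z$, then $yz\uc x$ and $x+y\lc z$.
\end{itemize}

For a set $S$ of $t$-structures, let $\langle S\rangle$ be the sublattice of $\Lambda$ generated by $S$, $\bf0$ and $\bf1$. Let $[S]\subset\langle S\rangle$ be the smallest set of $t$-structures which contains $S$, $\bf0$, $\bf1$ and is closed under products of lower consistent pairs and sums of upper consistent pairs.

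\begin{LEM}\label{closure}
If $s\lc y$ for all $s\in S$, then $x\lc y$ for all $x\in[S]$. If $y\uc s$ for all $s\in S$, then $y\uc x$ for all $x\in[S]$.
\end{LEM}
\begin{proof}
Use SC1, SC2 and SC3$'$ for the first claim. The second is dual.
\end{proof}

A {\em sequence} will mean a family $(x_i)$ indexed by any totally ordered set. It is {\em pairwise consistent} if $(x_i,x_j)$ is consistent for all $i<j$.

\subsection{Three examples}

Let $\aA$ be an abelian category. The $t$-structures $x$ on $\dD^b(\aA)$ with $\dD^{\le-1}\subset U_x\subset\dD^{\le0}$ correspond to torsion pairs $(\tT_x,\fF_x)$ in $\aA$ \cite{HRS,Po}. Here $U_x$ consists of the $X\in\dD^{\le0}$ with $H^0X\in\tT_x$. We call these $t$-structures {\em tilts}. They form an interval, so an infimum or supremum of tilts among all $t$-structures is again a tilt.

Let $t_xM$ be the torsion part of $M\in\aA$, and put $f_xM=M/t_xM$. Since $H^0\Gamma_x=t_xH^0$ and $H^0L_x=f_xH^0$, we have
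$$
x\lc y\iff t_x\tT_y\subset\tT_y,\qquad\quad x\uc y\iff f_y\fF_x\subset\fF_x.
$$
If all objects of $\aA$ have finite length, every class closed under quotients and extensions is a torsion class. The tilts then form a lattice, with $\tT_{xy}=\tT_x\cap\tT_y$ and $\fF_{x+y}=\fF_x\cap\fF_y$.

Fix a field $k$. An indecomposable representation of a Dynkin quiver whose components have dimension at most one will be denoted by its support.

\begin{EXM}\label{A3}
Let $\aA$ be the category of finite-dimensional representations of the quiver $1\leftarrow o\to2$. Its indecomposables are $1$, $2$, $o$, $o1$, $o2$ and $X=o12$. We define three torsion pairs by listing their indecomposables:
$$
\begin{array}{c|l|l}
 &\tT&\fF\\ \hline
a_0&o,\ o1&1,\ 2,\ o2,\ X\\
a_1&o,\ o1,\ 1&2,\ o2\\
a_2&o,\ o1,\ 1,\ o2,\ X&2
\end{array}
$$
Define $b_0<b_1<b_2$ by interchanging the vertices $1$ and $2$. For each of these six pairs every indecomposable is torsion or torsion-free, with two exceptions: $t_{a_1}X=1$ and $t_{b_1}X=2$. So consistency only has to be tested on $X$. We find that all arrows between the six tilts are present, except for
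\begin{equation}\label{missing}
a_1\lc b_2,\qquad b_1\lc a_2,\qquad a_0\uc b_1,\qquad b_0\uc a_1.
\end{equation}
The table gives $a_1b_2=a_0$, $a_2b_1=b_0$, $a_1+b_0=a_2$ and $a_0+b_1=b_2$. Hence
$$
(a_0+b_1)a_2=a_2b_2\ne a_0+b_0=a_0+b_1a_2,
$$
because $X$ is torsion for $a_2b_2$ and torsion-free for $a_0+b_0$. Thus each of the sets
\begin{equation}\label{bad}
\{a_0,a_2,b_1\},\qquad\{a_1,a_2,b_1,b_2\},\qquad\{a_0,a_1,b_0,b_1\}
\end{equation}
generates a non-modular lattice.
\end{EXM}

\begin{EXM}\label{D4}
Take the quiver with three arrows from $o$ to $1,2,3$. For $\{i,j,l\}=\{1,2,3\}$, let $\tT_{c_i}$ consist of the finite-dimensional representations with $M_o\to M_j\oplus M_l$ surjective. This is a torsion class. Of the twelve indecomposables it omits exactly $j$, $l$, $ojl$ and $X=o123$. The first three are torsion-free, while $t_{c_i}X=i$ and $f_{c_i}X=ojl$.

An object of $\tT_{c_j}$ or $\fF_{c_j}$ has no summand $X$, so $t_{c_i}$ and $f_{c_i}$ take it to a direct summand. Thus {\em any two of $c_1,c_2,c_3$ are consistent in both orders}. On the other hand, $X\in\tT_{c_i+c_j}$ because $ojl\in\tT_{c_j}$, and $X\in\fF_{c_ic_j}$ because $t_{c_i}X\cap t_{c_j}X=0$. Therefore
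$$
(c_1+c_2)(c_1+c_3)(c_2+c_3)\ne c_1c_2+c_1c_3+c_2c_3,
$$
and the generated lattice is not distributive.
\end{EXM}

\begin{EXM}\label{noinf}
Let $R$ be the ring of sequences in $K=k(\theta)$ which are eventually constant with value in $k[\theta]$. It is the union of the noetherian rings $K^N\times k[\theta]$ along flat inclusions, hence is coherent. Let $\aA$ be the abelian category of representations, in finitely presented $R$-modules, of the quiver without relations
$$
u\colon1\to2,\qquad v\colon2\to3,\qquad w\colon1\to3.
$$
Let $\tT_a$ and $\tT_b$ consist of the representations generated by $M_1$ and by $M_2$ respectively. Then $\fF_a=\{M_1=0\}$ and $\fF_b=\{M_2=0\}$. Let $\tT_c=\{M_2=M_3=0\}$; the torsion part is $\ker u\cap\ker w$. We have $c\le a$, $\tT_b\subset\fF_a$ and $\tT_c\subset\fF_b$, and the classes $\fF_a$, $\fF_b$ are closed under quotients. So $(a,b,c)$ is pairwise consistent.

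Put $d=b+c$. By (\ref{member}), $M\in\tT_d$ if and only if $v$ is surjective. We have $a\uc d$, since $\fF_a$ is closed under quotients. We also have $d\uc a$: for $M\in\fF_d$ the object $f_aM$ is concentrated at the vertex $3$, hence lies in $\fF_d$. Nevertheless {\em $a$ and $d$ have no infimum among $t$-structures}.

Suppose that $g$ is one. Let $e_N\in R$ be the idempotent of the first $N$ coordinates. The direct factor $e_N\aA$ of $\aA$ is a category of finite length, so $\tT_a\cap\tT_d\cap e_N\aA$ is a torsion class in $\aA$. It must be contained in $\tT_g$. Take $X=(R,R,R)$ with $u=w=1$ and $v=\theta$. Then $t_gX$ contains $e_NX$ for all $N$. Since $t_gX\in\tT_a\cap\tT_d$, it has the form $(I,I,I)$ for a finitely generated ideal $I$ with $\theta I=I$. The eventual values of the elements of $I$ form a $\theta$-divisible ideal in $k[\theta]$, which is zero. Hence $I\subset e_NR$ for some $N$, a contradiction.
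\end{EXM}

Two tilts become comparable after a non-zero shift of one of them. So these examples persist if consistency is required for all shifts.

\subsection{Consistent triples}

\begin{DEF}
A pairwise consistent triple $(a,b,c)$ is {\em consistent} if the composite $\Gamma_aX\to X\to L_cX$ is zero for every $X\in V_{ab}\cap U_{b+c}$. A pairwise consistent sequence $(x_i)$ is {\em consistent} if all triples $(x_i,x_j,x_l)$ with $i<j<l$ are consistent.
\end{DEF}

By (\ref{member}), this is the condition stated in the introduction. It is self-dual, duality reversing the order of the triple.

\begin{PROP}\label{equiv}
For a pairwise consistent triple $(a,b,c)$ the following are equivalent:
\begin{itemize}
\item[i)] the triple is consistent;
\item[ii)] $\Gamma_a(V_{ab}\cap U_{b+c})\subset U_c$;
\item[iii)] $\Gamma_aU_{b+c}\subset U_{ab}*U_{ac}$;
\item[iv)] $a\lc b+c$, \ $ab\uc c$ \ and \ $a(b+c)\le ab+c$.
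\end{itemize}
\end{PROP}
\begin{proof}
If $\Gamma_aX\to L_cX$ is zero, then $\Gamma_aX\to X$ factors through $\Gamma_cX$. Applying $\Gamma_a$, we see that $\Gamma_aX$ is a summand of $\Gamma_a\Gamma_cX\in U_c$. So i) implies ii). The converse is clear.

Assume ii) and take $X\in U_{b+c}$. Since $ab\le b+c$, we have $L_{ab}X\in V_{ab}\cap U_{b+c}$. Lemma \ref{tri} gives $\Gamma_aX\in\Gamma_{ab}X*\Gamma_aL_{ab}X\subset U_{ab}*U_{ac}$. This is iii). It yields the first and third conditions in iv). The second follows from the first by the self-duality of i).

It remains to deduce ii) from iii) and from iv). Let $X\in V_{ab}\cap U_{b+c}$ and $A=\Gamma_aX$. As $ab\le a$, we have $A\in V_{ab}$, that is, $A=L_{ab}A$. Under iii), lemma \ref{tri} and $ab\lc c$ give $A\in L_{ab}U_c\subset U_c$. Under iv), $A\in U_{a(b+c)}\subset U_{ab+c}$, and $A\in U_c$ by (\ref{member}).
\end{proof}

\begin{PROP}\label{auto}
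A pairwise consistent triple $(a,b,c)$ is consistent if $b$ is comparable with $a$ or with $c$, or if one of $a$, $c$ is $T$-invariant.
\end{PROP}
\begin{proof}
Suppose that $\Gamma_bX\in V_a$ and $L_bX\in U_c$. If $a\le b$, then $\Gamma_aX=\Gamma_a\Gamma_bX=0$. If $b\le a$, then $\Gamma_bX=0$, so $L_cX=0$. If $a$ is $T$-invariant, then $\Gamma_a$ is exact, so $\Gamma_aX\simeq\Gamma_aL_bX\in U_c$. The other cases are dual.
\end{proof}

\subsection{From triples to long sums}

The next proposition is the reason why no conditions on quadruples are needed. It substitutes for exactness of $\Gamma_a$.

\begin{PROP}\label{long}
If $(a,b_1,\dots,b_n)$ is a consistent sequence, then
$$
\Gamma_aU_{b_1+\dots+b_n}\subset U_{ab_1}*\dots*U_{ab_n}.
$$
In particular, $a\lc b_1+\dots+b_n$.
\end{PROP}
\begin{proof}
Put $c=b_n$ and $s_j=b_j+\dots+b_{n-1}$, with $s_n=\bf0$. Repeated use of SC2$'$ shows that the $s_j$ are $t$-structures, that $b_j\uc s_{j+1}$, and that $s_1\uc c$. We first prove, by descending induction on $j$, that
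\begin{equation}\label{claim}
X\in(V_a\cap U_{s_j})*(V_{s_1}\cap U_c)\quad\Longrightarrow\quad\Gamma_aX\in U_c.
\end{equation}
For $j=n$ this follows from $a\lc c$. Let $j<n$ and $b=b_j$, and write $X\in X'*E$ as in (\ref{claim}). The objects $B=\Gamma_bX'$ and $C=L_bX'$ lie in $V_a$, because $a\uc b$. By (\ref{member}), $C\in U_{s_{j+1}}$. We have
$$
X\in B*Y\quad\mbox{for some}\quad Y\in C*E.
$$
The induction hypothesis gives $\Gamma_aY\in U_c$. Both $C$ and $E$ lie in $V_b$, so $Y\in V_b\subset V_{ab}$, and hence $\Gamma_aY\in V_{ab}$. Next,
$$
X\in Z*L_aY\quad\mbox{for some}\quad Z\in B*\Gamma_aY.
$$
Both $B$ and $\Gamma_aY$ belong to $V_{ab}\cap U_{b+c}$, hence so does $Z$. Lemma \ref{tri} and consistency of $(a,b,c)$ give $\Gamma_aX\simeq\Gamma_aZ\in U_c$. This proves (\ref{claim}).

Now we argue by induction on $n$, the case $n=1$ being $a\lc b_1$. Let $X\in U_{s_1+c}$. Put $X'=\Gamma_{s_1}X$ and $E=L_{s_1}X$. Then $E\in V_{s_1}\cap U_c$ by (\ref{member}). By induction,
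$$
\Gamma_aX'\in U_{ab_1}*\dots*U_{ab_{n-1}}\subset U_{s_1},
$$
and therefore $L_aX'\in V_a\cap U_{s_1}$. Write $X\in\Gamma_aX'*Y$ with $Y\in L_aX'*E$. By (\ref{claim}), $\Gamma_aY\in U_{ac}$. By lemma \ref{tri}, $\Gamma_aX\in\Gamma_aX'*\Gamma_aY$, as required.
\end{proof}

\begin{LEM}\label{contract}
If $(a,b,x_2,\dots,x_n)$ is a consistent sequence, then so is $(ab,x_2,\dots,x_n)$.
\end{LEM}
\begin{proof}
The pairs $(ab,x_i)$ are consistent by SC2 and proposition \ref{equiv}. We need to know that $(ab,c,d)$ is consistent for every consistent sequence $(a,b,c,d)$. By duality it is enough to prove this for $(a,b,c+d)$ instead. That triple is pairwise consistent by SC2$'$ and proposition \ref{equiv}. Proposition \ref{long} gives
$$
\Gamma_aU_{b+c+d}\subset U_{ab}*U_{ac}*U_{ad}\subset U_{ab}*U_{a(c+d)},
$$
which is condition iii) of proposition \ref{equiv}.
\end{proof}

\subsection{The lattice generated by a consistent sequence}

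Let $x_1,\dots,x_n\in\Lambda$, and let $F$ be an {\em upper family}, meaning a set of subsets of $\{1,\dots,n\}$ closed under taking supersets. Put
$$
x_S=\prod_{i\in S}x_i,\qquad s_F=\sum_{S\in F}x_S,\qquad r_F=\prod_{S\notin F}\ \sum_{i\notin S}x_i.
$$
Empty sums are $\bf0$ and empty products are $\bf1$. The expressions $s_F$ and $r_F$ are the two normal forms of a monotone Boolean function. A member of $F$ is never contained in a non-member, so $s_F\le r_F$. Also,
\begin{equation}\label{hom}
s_{F\cup G}=s_F+s_G,\qquad r_{F\cap G}=r_Fr_G.
\end{equation}

\begin{PROP}\label{normal}
If $(a,x_1,\dots,x_n)$ is a consistent sequence, then
$$
a\,r_F\le\sum_{S\in F}a\,x_S
$$
for every upper family $F$.
\end{PROP}
\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Put $b=x_1$. For $S\subset\{2,\dots,n\}$ let $y_S$ be the sum of the $x_i$ with $i\ge2$ and $i\notin S$. Define upper families on $\{2,\dots,n\}$ by $F_0=\{S: S\in F\}$ and $F_1=\{S: S\cup\{1\}\in F\}$. Then
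$$
r_F=\prod_{S\notin F_1}y_S\cdot\prod_{S\notin F_0}(b+y_S).
$$
By proposition \ref{long}, $\Gamma_a$ and $\Gamma_b$ preserve every $U_{y_S}$. Hence $ab\lc y_S$.

Take $X\in U_a\cap U_{r_F}$. It lies in $U_{y_S}$ for $S\notin F_1$, so $\Gamma_{ab}X\in U_{ab}\cap U_{r_{F_1}}$. For $S\notin F_0$, proposition \ref{long} gives $X=\Gamma_aX\in U_{ab}*U_{y_S}$. By lemma \ref{tri}, $L_{ab}X\in L_{ab}U_{y_S}\subset U_{y_S}$. Since $ab\le a$, it follows that $L_{ab}X\in U_a\cap U_{r_{F_0}}$. We have shown that
$$
a\,r_F\le ab\,r_{F_1}+a\,r_{F_0}.
$$
Apply the induction hypothesis to $(a,x_2,\dots,x_n)$ and to $(ab,x_2,\dots,x_n)$. The latter sequence is consistent by lemma \ref{contract}.
\end{proof}

\begin{THM}\label{main}
For a pairwise consistent sequence $(x_i)_{i\in I}$ of $t$-structures the following are equivalent:
\begin{itemize}
\item[i)] all triples $(x_i,x_j,x_l)$ with $i<j<l$ are consistent;
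\item[ii)] the $x_i$ generate a distributive lattice of $t$-structures, and for every splitting of $I$ into an initial segment $I'$ and its complement $I''$, the pair $(y',y'')$ is consistent whenever $y'$ and $y''$ lie in the sublattices generated by $(x_i)_{i\in I'}$ and $(x_i)_{i\in I''}$ respectively.
\end{itemize}
In this case all operations in the lattice are naive, and $\langle x_i:i\in I\rangle=[x_i:i\in I]$.
\end{THM}
\begin{proof}
Condition ii) implies condition iv) of proposition \ref{equiv} for every triple, hence implies i).

Assume i). Each assertion to be proved involves finitely many generators, so we may take $I=\{1,\dots,n\}$. The sequence $({\bf1},x_1,\dots,x_n)$ is consistent by proposition \ref{auto}. Hence proposition \ref{normal} gives $r_F=s_F$ for all $F$. By (\ref{hom}), $F\mapsto s_F$ is a homomorphism from the distributive lattice of upper families onto $\langle x_1,\dots,x_n\rangle$. So this sublattice of $\Lambda$ is distributive.

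Every element of it is a product of sums of generators. Thus proposition \ref{long} shows that, for any consistent sequence $(a,x_1,\dots,x_n)$,
\begin{equation}\label{pres}
\Gamma_aU_y\subset U_y\quad\mbox{for all }y\in\langle x_1,\dots,x_n\rangle.
\end{equation}

We prove by induction on $n$ that every $y\in\langle x_1,\dots,x_n\rangle$ belongs to $[x_1,\dots,x_n]$. For $n=0$ this is clear. By distributivity, $y=(x_1+y_0)y_1$ for some $y_0\le y_1$ in $\langle x_2,\dots,x_n\rangle=[x_2,\dots,x_n]$. We have $x_1\uc y_0$ by lemma \ref{closure}, $x_1\lc y_1$ by (\ref{pres}), and $y_0\lc y_1$ by SC1. Rule SC3$'$ gives $x_1+y_0\lc y_1$, so $y\in[x_1,\dots,x_n]$. In particular, the whole sublattice consists of $t$-structures, and its operations are naive.

Finally, take $y'$ and $y''$ as in ii). By (\ref{pres}), $x_i\lc y''$ for all $i\in I'$. As $y'\in[x_i:i\in I']$, lemma \ref{closure} gives $y'\lc y''$. Dually, $y'\uc y''$.
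\end{proof}

\begin{COR}\label{chains}
Let $C_1,\dots,C_n$ be chains of $t$-structures. Suppose that the pairs in $C_i\times C_j$ are consistent for $i<j$, and the triples in $C_i\times C_j\times C_l$ are consistent for $i<j<l$. Then the chains generate a distributive lattice with naive operations. The hypothesis on triples is automatic if all chains, apart from two consecutive ones, consist of $T$-invariant $t$-structures.
\end{COR}
\begin{proof}
List the chains one after another. If two members of a triple come from the same chain, then two adjacent members do. Now use proposition \ref{auto} and theorem \ref{main}.
\end{proof}

For $n=2$ this is Bondal's theorem for $t$-structures.

\subsection{Sharpness of the condition on triples}

None of the three conditions in proposition \ref{equiv} iv) can be omitted, even if one asks only for distributivity. We use example \ref{A3}.

The sequence $(a_2,b_1,a_0)$ is pairwise consistent. It satisfies the first two conditions, which read $a_2\lc b_2$ and $b_0\uc a_0$. By (\ref{bad}) it generates a non-modular lattice.

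The sequence $(a_2,b_1,b_2,a_1)$ is also pairwise consistent and generates a non-modular lattice. All its triples satisfy the first and third conditions. By proposition \ref{auto}, only the triples $(a_2,b_j,a_1)$, $j=1,2$, have to be checked. For them $b_j+a_1\ge a_2b_j+a_1\ge b_0+a_1=a_2$, which gives both conditions. The dual sequence satisfies the second and third conditions.

The three chains $\{a_2\}$, $\{b_1,b_2\}$, $\{a_1\}$ also refute the analogue of J\'onsson's theorem. Indeed, each set $\{a_2,b_j,a_1\}$ generates a distributive lattice, because $(\{a_1,a_2\},\{b_1\})$ and $(\{b_2\},\{a_1,a_2\})$ are consistent pairs of chains. In particular, distributivity alone does not imply consistency of triples.

In fact, distributivity alone cannot be detected on subfamilies of any bounded size.

\begin{PROP}
For every $n\ge1$ there is a pairwise consistent sequence of $n+2$ bounded $t$-structures which generates a non-distributive lattice, while all its proper subsequences generate distributive lattices.
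\end{PROP}
\begin{proof}
Take finite-dimensional representations of the quiver formed by two paths $u\to v\to w$ and $u\to n\to\dots\to1\to w$, with the relation that the two paths are equal. Let $\tT_a$ consist of the representations generated at the vertices other than $v,w$. Then $\fF_a$ consists of those supported on $\{v,w\}$. For $S\subset\{1,\dots,n\}$ define tilts $c_S\le d_S\le b_S$ by the following torsion classes:
$$
\begin{array}{ll}
c_S:&\mbox{support in }\{u\}\cup S;\\
d_S:&\mbox{support in }\{u,v\}\cup S,\mbox{ and }M_u\to M_v\mbox{ is onto};\\
b_S:&\mbox{support in }\{u,v,w\}\cup S,\mbox{ and }M_v\to M_w\mbox{ is onto}.
\end{array}
$$
Put $b=b_\emptyset$ and $c_i=c_{\{i\}}$. The sequence is $(a,b,c_1,\dots,c_n)$.

Clearly $c_S+c_{S'}=c_{S\cup S'}$. Taking the subrepresentations on $S$ and on $\{v,w\}$ respectively, we get $d_S=d_\emptyset+c_S$ and $b_S=b+c_S$. Products are read off from the definitions. So these tilts form a sublattice, which is the product of a three-element chain and a Boolean lattice. Note that $d_S\le a$. If $S$ is a proper subset, the relation forces $M_u\to M_w$ to vanish for $M\in\tT_{b_S}$. Hence
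\begin{equation}\label{abS}
ab_S=d_S\quad\mbox{for }S\ne\{1,\dots,n\}.
\end{equation}

We check pairwise consistency. All arrows $a\uc x$ and $x\lc c_i$ between tilts are present, since $\fF_a$ and $\tT_{c_i}$ are Serre subcategories. For $M\in\tT_b$ the object $t_aM$ is supported on $\{u,v\}$, so $a\lc b$. Now let $(x,y)$ be $(b,c_j)$, or $(c_i,c_j)$ with $i<j$. Every object of $\tT_{x+y}$ has a subobject in $\tT_x$ with quotient in $\tT_y$, namely its part on $\{v,w\}$ or on $\{i\}$. For $M\in\fF_x$ this gives $t_{x+y}M\in\tT_y$, so $f_yM=f_{x+y}M\in\fF_x$. Thus $x\uc y$.

If $a$ or $b$ is omitted, distributivity is evident. Suppose that $c_i$ is omitted. By (\ref{abS}), the elements $c_S,d_S,b_S$ with $i\notin S$, together with $d_\infty:=a$ and $b_\infty:=a+b$, form a sublattice. Its operations are those of the product of the chain $c<d<b$ with a Boolean lattice to which a new top element $\infty$ has been added. So it is distributive.

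For $S=\{1,\dots,n\}$, the representation with all components $k$ and all maps the identity lies in $\tT_a\cap\tT_{b_S}$ but not in $\tT_{d_S}$. Hence $a(b+c_1+\dots+c_n)\ne ab+ac_1+\dots+ac_n$.
\end{proof}

%-----------------------------------------------------------------
\section{Sets with consistencies and hypotheses on pairs}

\subsection{Patterns}

Following \cite{Bo}, a {\em set with consistencies} is a poset with $\bf0$ and $\bf1$ and with two relations $\lc$ and $\uc$, such that $xy$ exists when $x\lc y$, $x+y$ exists when $x\uc y$, and the rules SC1--SC5$'$ hold. Products and sums are now taken in this poset. We say that two elements are {\em lower linked}, or {\em upper linked}, if they are joined by a full, respectively dashed, arrow in at least one direction.

A system of hypotheses on pairs is recorded as follows.

\begin{DEF}
A {\em pattern} is a poset $P$ with two binary relations $\lc$ and $\uc$ satisfying SC1. A {\em subpattern} is a subset with the induced order and relations. A pattern is {\em oriented} if no two incomparable elements are joined by opposite arrows of the same kind. A {\em realization} of $P$ is a map to a set with consistencies which preserves $\le$ and both kinds of arrows. It is {\em distributive} if its image generates a distributive lattice.
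\end{DEF}

We consider four conditions on a pattern.
\begin{itemize}
\item[P1.] Any two elements are lower linked and upper linked.
\item[P2.] Among any three elements, two are comparable.
\item[P3.] If $x<z$, then for every $y$ we have $x\uc y$ or $y\lc z$.
\item[P4.] If $x<x'$ and $y<y'$, then at least one of $x\lc y'$, $y\lc x'$ holds, and at least one of $x\uc y'$, $y\uc x'$ holds.
\end{itemize}
They pass to subpatterns. A consistent pair of chains satisfies them. So does any pairwise consistent sequence obtained by shuffling two increasing chains.

\subsection{Two chains with arrows in varying directions}\label{two}

Rules SC4, SC5 and SC5$'$ together give the following statement.
\begin{itemize}
\item[(M)] Let $x\le z$, let $x,y$ be upper linked and let $y,z$ be lower linked. Suppose that $x\uc y$ or $y\lc z$. Then $x+y$ and $z$ are lower linked, $x$ and $yz$ are upper linked, and $(x+y)z=x+yz$.
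\end{itemize}

The next identity is the one used by Birkhoff and in \cite[Proposition 18]{Bo}. What has to be shown is that (M) remains applicable at every step under the weaker hypotheses.

\begin{PROP}\label{zigzag}
Let $p_1>\dots>p_n$ and $q_1<\dots<q_n$ be chains in a pattern satisfying P1, P3 and P4. In any realization, denoting images by the same letters, we have
$$
p_1(q_1+p_2)\cdots(q_{n-1}+p_n)q_n=p_1q_1+\dots+p_nq_n.
$$
Both sides exist. When they are evaluated from left to right, every product is one of lower linked elements and every sum is one of upper linked elements.
\end{PROP}
\begin{proof}
Put $r_l=p_1(q_1+p_2)\cdots(q_{l-1}+p_l)$ and $s_l=p_1q_1+\dots+p_lq_l$, with $s_0=\bf0$. We prove the following assertions in the order $A_1,B_1,A_2,B_2,\dots$
\begin{itemize}
\item[$A_l$:] $s_{l-1}$ and $p_l$ are upper linked; if $l>1$, then $r_{l-1}$ and $q_{l-1}+p_l$ are lower linked; and $r_l=s_{l-1}+p_l$.
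\item[$B_l$:] $r_l$ and $q_l$ are lower linked; $s_{l-1}$ and $p_lq_l$ are upper linked; and $s_l=r_lq_l$.
\end{itemize}
The assertion $A_1$ is trivial.

The assertion $B_l$ is the conclusion of (M) for $(x,y,z)=(s_{l-1},p_l,q_l)$. Here $s_{l-1}\le q_l$, and the links are provided by $A_l$ and P1. So we are done if $p_l\lc q_l$. Suppose that this arrow is absent, and let $h<l$. Condition P3 for $q_h<q_l$ gives $q_h\uc p_l$. Condition P4 for $p_l<p_h$ and $q_h<q_l$ gives $q_h\lc p_h$. Rule SC5$'$ for the triple $(p_l,q_h,p_h)$ now yields $p_hq_h\uc p_l$. The elements $s_{h-1}$ and $p_hq_h$ are upper linked by $B_h$, so SC2$'$ gives $s_h\uc p_l$ by induction on $h$. Thus $s_{l-1}\uc p_l$, and (M) applies.

The assertion $A_{l+1}$ is the conclusion of (M) for $(x,y,z)=(p_{l+1},q_l,r_l)$. Here $p_{l+1}\le p_l\le r_l$, and the links are provided by P1 and $B_l$. So we are done if $p_{l+1}\uc q_l$. Suppose that this arrow is absent. Condition P3 gives $q_l\lc p_h$ for all $h\le l$. For $2\le h\le l$, condition P4 for $p_{l+1}<p_h$ and $q_{h-1}<q_l$ gives $q_{h-1}\uc p_h$. Rule SC5 for the triple $(q_{h-1},p_h,q_l)$ yields $q_l\lc q_{h-1}+p_h$. By $A_h$ and SC2 we get $q_l\lc r_h$ by induction on $h$. Thus $q_l\lc r_l$, and (M) applies.
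\end{proof}

\begin{PROP}\label{suff}
Every realization of a pattern $P$ satisfying P1--P4 is distributive. For a realization by $t$-structures, the operations in the generated lattice are naive.
\end{PROP}
\begin{proof}
We may assume that $P$ is finite. By P2 and Dilworth's theorem \cite{Dil}, it is a union of two chains. Adjoin to $P$ a least and a greatest element, realized by $\bf0$ and $\bf1$. They are consistent with everything in both orders, so P1--P4 still hold. Write the extended chains as
$$
{\bf0}=a_0<\dots<a_N={\bf1},\qquad{\bf0}=b_0<\dots<b_M={\bf1},
$$
and use the same letters for their images.

Let $\lambda$ be a lower set in $\{1,\dots,N\}\times\{1,\dots,M\}$. We claim that there is an element $e_\lambda$ with
\begin{equation}\label{stairs}
\sup\{a_ib_j:(i,j)\in\lambda\}=e_\lambda=\inf\{a_{i-1}+b_{j-1}:(i,j)\notin\lambda\}.
\end{equation}
For empty $\lambda$ take $\bf0$. Otherwise list the maximal elements $(i_l,j_l)$ of $\lambda$ so that $i_1>\dots>i_n$ and $j_1<\dots<j_n$. The minimal elements of the complement are
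$$
(i_1+1,1),\qquad(i_{l+1}+1,j_l+1)\ \ (1\le l<n),\qquad(1,j_n+1).
$$
The first is absent if $i_1=N$, in which case $a_{i_1}=\bf1$. The last is absent if $j_n=M$, in which case $b_{j_n}=\bf1$. So (\ref{stairs}) is proposition \ref{zigzag} for $p_l=a_{i_l}$ and $q_l=b_{j_l}$.

By the left side of (\ref{stairs}), $e_{\lambda\cup\mu}$ is the supremum of $e_\lambda$ and $e_\mu$. By the right side, $e_{\lambda\cap\mu}$ is their infimum. Hence the $e_\lambda$ form a distributive lattice, and it contains both chains. For $t$-structures, both sides of (\ref{stairs}) are computed by operations on linked pairs. So (\ref{stairs}) also holds in $\Lambda$, and the operations are naive.
\end{proof}

\subsection{The criterion}

\begin{THM}\label{patterns}
For a pattern $P$ the following are equivalent:
\begin{itemize}
\item[i)] $P$ satisfies P1--P4;
\item[ii)] all realizations of all subpatterns of $P$, in any set with consistencies, are distributive;
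\item[iii)] all realizations by $t$-structures of subpatterns with at most four elements are distributive.
\end{itemize}
If all realizations of $P$ itself by $t$-structures are distributive, then P1--P3 hold. For oriented $P$ this property is equivalent to i), and P4 follows from P3.
\end{THM}
\begin{proof}
Proposition \ref{suff} shows that i) implies ii), and ii) contains iii). For each way in which i) can fail, we give a realization by $t$-structures of a subpattern $Q$ with at most four elements which is not distributive.

If $x$ and $y$ are not lower linked, send them to $a$ and $d$ of example \ref{noinf}. If they are not upper linked, use the dual example. If P2 fails, send three pairwise incomparable elements to $c_1,c_2,c_3$ of example \ref{D4}.

Suppose that P3 fails for $x<z$ and $y$. By SC1, $y$ is incomparable with $x$ and $z$. Send $x,z,y$ to $a_0,a_2,b_1$ of example \ref{A3}. This is a realization by (\ref{missing}), and it is not distributive by (\ref{bad}).

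Suppose that P4 fails for $x<x'$ and $y<y'$. Then $x$ is incomparable with $y'$, and $y$ with $x'$. It follows that each of $x,x'$ is incomparable with each of $y,y'$. If both full arrows are absent, send $x,x',y,y'$ to $a_1,a_2,b_1,b_2$. If both dashed arrows are absent, send them to $a_0,a_1,b_0,b_1$. Again (\ref{missing}) and (\ref{bad}) apply. Thus iii) implies i).

Next we extend the counterexamples for P1--P3 to all of $P$. For P1 and P2 the subset $Q$ is an antichain, hence is convex in $P$. For P3, enlarge $Q$ by all elements strictly between $x$ and $z$, and send them to $a_1$. They are incomparable with $y$. So the enlarged $Q$ is convex, and by (\ref{missing}) the map is still a realization. Now send $p\notin Q$ to $\bf1$ if it lies above an element of $Q$, and to $\bf0$ otherwise. This map preserves the order by convexity and the arrows by SC1.

Finally, assume P3 and let P4 fail as above. If $x\lc y'$ and $y\lc x'$ are both absent, P3 gives $y\uc x$ and $x\uc y$. If $x\uc y'$ and $y\uc x'$ are both absent, P3 gives $y'\lc x'$ and $x'\lc y'$. In either case $P$ is not oriented.
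\end{proof}

In particular, no hypotheses of consistency on pairs can force distributivity for three chains in general position. One case is not decided here: if a non-oriented pattern satisfies P1--P3 but not P4, our counterexample realizes a subpattern, and we do not claim that it extends to the whole pattern.

%-----------------------------------------------------------------
\section{Perverse coherent sheaves and gradings}

\subsection{Consistent sequences of perversities}

Let $Z$ be a scheme of finite type over a field $k$, and write $\dim z$ for the dimension of the closure of a point $z$. A {\em perversity} is a function $p\colon Z\to\zz$ such that $0\le p(z')-p(z)\le\dim z-\dim z'$ whenever $z'$ is a specialization of $z$. By the theorem of Deligne and Arinkin--Bezrukavnikov \cite{AB}, it defines a $t$-structure on $\dD^b_{\rm coh}(Z)$ with
$$
\begin{array}{l}
U_p=\{X: H^i(X_z)=0\mbox{ for all }z\mbox{ and all }i>p(z)\},\\[2pt]
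V_p=\{X: H^i_{{\mathfrak m}_z}(X_z)=0\mbox{ for all }z\mbox{ and all }i\le p(z)\}.
\end{array}
$$
The same formulas define a $t$-structure over $Z_z={\rm Spec}\,{\cal O}_{Z,z}$, and localization commutes with truncation. The standard $t$-structure corresponds to $p=0$, and its image under Grothendieck duality to $p=-\dim$.

Write $p\prec q$ if the set $\{z:p(z)<q(z)\}$ is closed under specialization.

\begin{PROP}\label{perv}
A sequence of perversities with $p_i\prec p_j$ for all $i<j$ defines a consistent sequence of $t$-structures.
\end{PROP}
\begin{proof}
If $p\prec q$, then for each $z$ either $p(z)<q(z)$, or $q\le p$ on the whole of $Z_z$. Let $X\in U_q$ and $Y\in V_p$. In the first case, $\Gamma_pX$ satisfies the condition for $U_q$ at $z$ because it lies in $U_p$, and $L_qY$ satisfies the condition for $V_p$ at $z$ because it lies in $V_q$. In the second case, $(\Gamma_pX)_z=X_z$ and $(L_qY)_z=Y_z$. So $(p,q)$ is consistent.

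Let $(p,q,r)$ be a triple from the sequence, and suppose that $\Gamma_qX\in V_p$ and $L_qX\in U_r$. We check that $\Gamma_pX$ satisfies the condition for $U_r$ at each point $z$. This is clear if $p(z)\le r(z)$. Otherwise $p(z)>q(z)$ or $q(z)>r(z)$. Then $q$ is comparable with $p$ or with $r$ on $Z_z$, and proposition \ref{auto} applies over $Z_z$.
\end{proof}

Thus corollary \ref{chains} applies to the chains of shifts of $p_1,\dots,p_n$ whenever the differences $p_{i+1}-p_i$ do not decrease under specialization. The case $(0,-\dim)$ is the pair of chains in \cite[Theorem 21]{Bo}. The lattices obtained in this way consist of known perverse $t$-structures. With a grading one can add chains of a different kind.

\subsection{Graded modules}

Let $A$ be a finitely generated commutative $k$-algebra graded by $\nn^d$. Let $\dD$ be the bounded derived category of finitely generated $\zz^d$-graded $A$-modules. We write $\dim M$ for the dimension of the support of $M$, with $\dim0=-\infty$. A subset $\Omega\subset\zz^d$ is an {\em upper set} if $\Omega+\nn^d\subset\Omega$. In this case $M_\Omega=\bigoplus_{\omega\in\Omega}M_\omega$ is a submodule of $M$.

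\begin{THM}
Take finitely many triples $(\Omega,r,s)$, where $\Omega$ is an upper set and $r,s\in\zz\cup\{-\infty\}$. The objects $X\in\dD$ which satisfy
\begin{equation}\label{aisle}
\dim\bigl(H^i(X)/H^i(X)_\Omega\bigr)\le s-i\quad\mbox{for all }i>r
\end{equation}
for each of these triples form the subcategory $\dD^{\le0}$ of a $t$-structure. These $t$-structures form a distributive lattice with naive operations.
\end{THM}
\begin{proof}
A graded surjection from a polynomial ring gives a graded dualizing complex for $A$. So $\dD$ has the shifts $a_r$ of the standard $t$-structure and the shifts $b_s$ of the dual one. The functor which forgets the grading is conservative, and is $t$-exact for the perversities $r$ and $s-\dim$ respectively. Hence $U_{b_s}$ is given by $\dim H^i(X)\le s-i$ for all $i$, and the pairs $(a_r,b_s)$ are consistent by proposition \ref{perv}. Put $a_{-\infty}=b_{-\infty}=\bf0$.

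The complex $X_\Omega$ has a free resolution with generators of degrees in $\Omega$. Hence $\Hom(X_\Omega,Y/Y_\Omega)=0$ for all $X,Y$, and $X\mapsto X_\Omega$ is the functor $\Gamma_w$ of a $T$-invariant $t$-structure $w=w_\Omega$. Let $y$ be any of $w_{\Omega'}$, $a_r$, $b_s$. Since $H^i(X_\Omega)\subset H^i(X)$, we have $w\lc y$. For $X\in V_w\subset V_{wy}$, formula (\ref{member}) gives $\Gamma_yX\in V_w$. As $V_w$ is triangulated, $L_yX\in V_w$ too. Thus $w\uc y$.

List all the $w_\Omega$ in any order, then the $a_r$, then the $b_s$. This sequence is consistent by proposition \ref{auto}, so theorem \ref{main} applies. We have $w_\Omega+w_{\Omega'}=w_{\Omega\cup\Omega'}$ and $w_\emptyset=\bf0$. Therefore the elements of the generated lattice are the finite products of sums $w_\Omega+a_r+b_s$. An object $X$ lies in $U_{w_\Omega+a_r+b_s}$ if and only if $L_{b_s}L_{a_r}L_{w_\Omega}X=0$, which is (\ref{aisle}).
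\end{proof}

The idea of mixing weights with perversities for equivariant coherent sheaves goes back to Achar's staggered $t$-structures \cite{A}.

\end{document}
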